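\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Id}{{\rm Id}}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]

\begin{document}

\title{Periodic geodesics near a closed Reeb orbit:\\ a proof without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives a short and elementary proof of the main theorem of Colin de Verdi\`ere's paper
\cite{CdV-22}, in the following slightly sharper form:

\begin{theo}\label{theo:main}
Let $\Gamma$ be a non-degenerate periodic Reeb orbit, of period $T_0>0$, in a contact 3D
sub-Riemannian manifold $(M,D,g)$. There are periodic geodesics $\gamma_k$, $k\geq k_0$, converging
to $\Gamma$ in the Hausdorff topology, and real numbers $a_1,a_2,\dots$, such that the length $l_k$ of
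$\gamma_k$ satisfies, for every $N\geq 1$,
\[ l_k=2\sqrt{\pi kT_0}+\sum_{j=1}^{N-1}a_j\,k^{\frac12-j}+O\big(k^{\frac12-N}\big)
\qquad (k\to+\infty). \]
\end{theo}

The statement in \cite{CdV-22} allows all powers of $k^{-1/2}$; here we also obtain that only the odd
ones occur. The manifold need not be compact, and $T_0$ need not be the least period of $\Gamma$.
Definitions are recalled in Section \ref{sec:setup}. The proof occupies Sections \ref{sec:turn} to
\ref{sec:length} and Appendix \ref{app:euler}. It uses only Taylor's formula, the contraction and implicit
function theorems, and the smooth dependence of solutions of differential equations on their data.

\section{Motivations}

Geodesics of large momentum spiral around Reeb orbits. This was made precise in \cite{C-H-T-21},
where the existence of the $\gamma_k$ was conjectured. The only earlier proof known to us is that of
\cite{CdV-22} (see also the survey \cite{CdV-23}). It starts from the homogeneous Birkhoff normal form,
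to infinite order, of \cite{C-H-T-18}. It then compares the geodesic flow with the flow of the normal
form, constructs an invariant cylinder and invariant circles in that cylinder, and ends with the
Poincar\'e--Birkhoff theorem. The perturbation argument is written there for a normal form reduced to
its first term.

We treat the general case directly, with no normal form and no invariant manifold. The only geometric
computation is a Taylor expansion to order two. The higher order terms are never computed: the
information needed about them comes from the fact that the length of a closed geodesic does not depend
on where one starts.

The tools are classical. The variables $\theta$ and $1/h$ used below are the usual ones in the study of
the 3D contact exponential map \cite{Ag-96,A-B-B-19}. Solving all the periodicity equations but one, and
getting the last one at a critical point, is the method of Birkhoff and Lewis \cite{B-L-34} (see also
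\cite{Mos-78}, and the appendix on twist maps in \cite{CdV-22}). The lengths of a family of loops play a
similar role for convex billiards in \cite{M-M-82}. Appendix \ref{app:euler} is a version of Gragg's
expansion of the error in Euler's method \cite{Gr-65,H-L-84}; we include its proof.

\section{The setup}\label{sec:setup}

All data are smooth. As in \cite{CdV-22}, $D$ is an oriented contact distribution on a 3-manifold $M$, and
$g$ is a metric on $D$. Let $\alpha$ be the 1-form with kernel $D$ such that $d\alpha_{|D}$ is the area
form of $g$. The Reeb field $R$ is defined by $\alpha(R)=1$ and $d\alpha(R,\cdot)=0$. Its flow $\phi_t$
preserves $\alpha$. The orbit $\Gamma$ is {\it non-degenerate} when $1$ is not an eigenvalue of its
linearized Poincar\'e map for the period $T_0$. Unit speed {\it geodesics} are the projections of the
trajectories $(q(t),p(t))$ of the Hamiltonian $H(q,p)=\frac12\|p_{|D_q}\|^2$ in the level $\{H=\frac12\}$.

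Since $D$ is oriented and transverse to $\Gamma$, a tubular neighbourhood of $\Gamma$ is a solid torus on
which $D$ has an orthonormal frame $(X,Y)$. We order the frame so that $d\alpha(X,Y)=-1$. Then
$\alpha([X,Y])=1$, that is,
\begin{equation}\label{equ:bracket}
[X,Y]=R+c_1X+c_2Y
\end{equation}
for some functions $c_1,c_2$. We work on the universal cover $\R\times B$ of the solid torus, $B$ being a
disc in $\R^2$, with coordinates $q=(s,y)$ such that $\Gamma$ lifts to $\{y=0\}$ and $R=\partial_s$ along
this line. All the data are $T_0$-periodic in $s$.

We parametrize $\{H=\frac12\}$ by $(q,\theta,h)$, where $p(X)=\cos\theta$, $p(Y)=\sin\theta$ and $p(R)=h$.
We put
\[ v=\cos\theta\,X+\sin\theta\,Y,\qquad c=c_1\cos\theta+c_2\sin\theta,\qquad Q=g([v,R],v), \]
brackets being taken with $\theta$ frozen. The function $Q(q,\theta)$ is well defined because $\phi_t$
preserves $D$. Since $\phi_t$ also preserves the area form of $D$,
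\begin{equation}\label{equ:mean}
\int_0^{2\pi}Q\,d\theta=\pi\big(g([X,R],X)+g([Y,R],Y)\big)=-\pi\,({\mathcal L}_R\,d\alpha)(X,Y)=0 .
\end{equation}
Hamilton's equations say that $\dot q=v$ and that $\frac{d}{dt}\,p(Z)=p([v,Z])$ for every vector field $Z$.
Taking $Z=X,Y,R$, we get
\begin{equation}\label{equ:geod}
\dot q=v,\qquad \dot\theta=h+c,\qquad \dot h=Q .
\end{equation}
A {\it turn} is an arc of geodesic along which $\theta$ increases by $2\pi$.

\section{Summary of the proof}

\begin{enumerate}
\item For large $h$, one turn is a step of size $\pi/h^2$ of an Euler scheme for the Reeb flow. So $k$
turns go once around $\Gamma$ if $h$ is about $\sqrt{\pi k/T_0}$.
\item By non-degeneracy, each disc $\{s\}\times B$ contains the base point of a geodesic loop with $k$
turns, along which $q$ and $\theta$ close up.
\item For the longest of these loops, $h$ closes up too. This loop is $\gamma_k$.
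\item The length of the loops has an asymptotic expansion whose coefficients are functions of $s$. They
are constant, because $\gamma_k$ occurs $k$ times in the family of loops, once for each of its turns.
\end{enumerate}

\section{The one-turn map $P_\delta$}\label{sec:turn}

Let $\delta>0$ be small. We set $h=1/(\delta r)$ with $r>0$, record the length by $\ell=\delta t$, and take
$\theta$ as the new time. For $x=(q,r,\ell)\in\R^5$, Equations (\ref{equ:geod}) become
\begin{equation}\label{equ:slow}
\frac{dx}{d\theta}=\frac{\delta r}{1+\delta rc}\,\big(v,\;-\delta r^2Q,\;\delta\big).
\end{equation}
For $x$ in a compact set, this system makes sense and is smooth for all real $\delta$ near $0$, and it
vanishes at $\delta=0$. Hence the map $P_\delta:x(0)\mapsto x(2\pi)$ is defined for small $|\delta|$ and is
smooth in $(x,\delta)$.

\begin{lemm}\label{lemm:turn}
We have $P_\delta(x)=x+\delta^2V(x,\delta)$, where $V$ is smooth and
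\[ V(x,0)=\big(\pi r^2R(q),\;0,\;2\pi r\big). \]
\end{lemm}

{\it Proof.--} Along the solution starting from $(q,r,\ell)$, we have $r(\theta)=r+O(\delta^2)$ and
$q(\theta)=q+\delta r\big(\sin\theta\,X+(1-\cos\theta)Y\big)+O(\delta^2)$. We insert this in
(\ref{equ:slow}). With all fields evaluated at $q$, and primes denoting Jacobian matrices,
\[ \frac{dq}{d\theta}=\delta r\,v+\delta^2r^2\Big((\cos\theta\,X'+\sin\theta\,Y')
\big(\sin\theta\,X+(1-\cos\theta)Y\big)-c\,v\Big)+O(\delta^3). \]
By (\ref{equ:bracket}), the integral over $[0,2\pi]$ is
\[ \pi\delta^2r^2\,(Y'X-X'Y-c_1X-c_2Y)+O(\delta^3)=\pi\delta^2r^2R+O(\delta^3). \]
The increment of $r$ is $O(\delta^3)$ by (\ref{equ:mean}), and that of $\ell$ is
$2\pi r\delta^2+O(\delta^3)$. Taylor's formula with integral remainder shows that $V$ is smooth.
\hfill$\square$

\medskip
The flow of $V(\cdot,0)$ is therefore
\begin{equation}\label{equ:flow}
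\Phi_\tau(q,r,\ell)=\big(\phi_{\pi r^2\tau}(q),\;r,\;\ell+2\pi r\tau\big).
\end{equation}

\section{The geodesic loops}\label{sec:loops}

From now on $\delta=\pm k^{-1/2}$, where $k$ is a large integer. (The minus sign is used only to remove the
even powers, at the very end.) We say that a family of functions $F_\delta$ {\it has an expansion} if there
are smooth functions $F^{(i)}$ such that $F_\delta=\sum_{i<N}\delta^iF^{(i)}+O(\delta^N)$ uniformly, for
every $N$. The $F^{(i)}$ are then unique.

We write $w=(y,r)$ and $w_*=(0,r_*)$, where $\pi r_*^2=T_0$. Let $W\subset\R^3$ be a small closed ball
centred at $w_*$. For $(s,w)\in\R\times W$, we follow the solution of (\ref{equ:slow}) during $k$ turns and
define
\begin{align*}
E_\delta(s,w)&=\big(\text{$q$-component of }P_\delta^k(s,w,0)\big)-(s+T_0,y)\in\R^3,\\
L_\delta(s,w)&=\text{$\ell$-component of }P_\delta^k(s,w,0).
\end{align*}
Both are $T_0$-periodic in $s$. For $\delta>0$, a zero of $E_\delta$ gives a geodesic loop in $M$, of length
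$L_\delta/\delta$. By Lemma \ref{lemm:turn} and Lemma \ref{lemm:euler}, applied with
$K=[0,T_0]\times W\times\{0\}$, the functions $E_\delta$ and $L_\delta$ are well defined and have
expansions. By (\ref{equ:flow}), the leading terms are
\[ E_0(s,w)=\phi_{\pi r^2}(s,y)-(s+T_0,y),\qquad L_0(s,w)=2\pi r . \]
Moreover, $E_\delta\to E_0$ in the $C^1$ topology.

\begin{prop}\label{prop:loops}
If $W$ is small enough, then for large $k$ and every $s$, the map $E_\delta(s,\cdot)$ has exactly one zero
$w_\delta(s)$ in $W$. Furthermore:
\begin{enumerate}
\item $w_\delta$ is smooth and $T_0$-periodic, $w_\delta=w_*+O(\delta)$, and $w_\delta'\to0$ uniformly;
\item $f_\delta(s):=L_\delta(s,w_\delta(s))$ has an expansion $\sum_i b_i(s)\delta^i$, with
$b_0=2\sqrt{\pi T_0}$.
\end{enumerate}
\end{prop}

{\it Proof.--} We have $E_0(s,w_*)=0$ for all $s$, and
\[ A(s):=\partial_wE_0(s,w_*)=\begin{pmatrix} * & 2\pi r_*\\ \Pi_s-\Id & 0\end{pmatrix}, \]
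where $\Pi_s$ is the linearized Poincar\'e map of $\Gamma$ on the section $\{s\}\times B$. As $\Gamma$ is
non-degenerate, $A(s)$ is invertible. We choose $W$ so that $\|\Id-A^{-1}\partial_wE_0\|\leq\frac14$ on
$\R\times W$. For large $k$, the map $w\mapsto w-A(s)^{-1}E_\delta(s,w)$ is $\frac12$-Lipschitz on $W$ and
moves $w_*$ by $O(\delta)$. It is thus a contraction of $W$, and its unique fixed point $w_\delta(s)$
satisfies
\begin{equation}\label{equ:stab}
|w-w_\delta(s)|\leq 2\,|A(s)^{-1}E_\delta(s,w)|\qquad\text{for all }w\in W .
\end{equation}
In particular $w_\delta=w_*+O(\delta)$. Periodicity follows from uniqueness, and smoothness from the
implicit function theorem. The derivative $w_\delta'=-(\partial_wE_\delta)^{-1}\partial_sE_\delta$ tends to
$0$ because $\partial_sE_0(s,w_*)=0$.

Now fix $N$, and let $\tilde E(s,w,\delta)$ and $\tilde L(s,w,\delta)$ be the sums of the first $N$ terms of
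the expansions of $E_\delta$ and $L_\delta$. They are smooth functions of $(s,w)$ and of a {\it continuous}
variable $\delta$. The implicit function theorem gives a smooth solution $\tilde w(s,\delta)$ of $\tilde E=0$,
for $s\in\R/T_0\Z$ and $|\delta|$ small, with $\tilde w(s,0)=w_*$. Since $E_\delta(s,\tilde w)=O(\delta^N)$,
the bound (\ref{equ:stab}) gives $w_\delta=\tilde w+O(\delta^N)$. Hence
\[ f_\delta(s)=\tilde L\big(s,\tilde w(s,\delta),\delta\big)+O(\delta^N). \]
Taylor's formula in $\delta$ provides $b_0=2\pi r_*=2\sqrt{\pi T_0}$ and $b_1,\dots,b_{N-1}$. By uniqueness,
these coefficients do not depend on $N$. \hfill$\square$

\section{The periodic geodesics $\gamma_k$}\label{sec:close}

In this section and the next one, $\delta=+k^{-1/2}$. Proposition \ref{prop:loops} gives a smooth family of
geodesic loops in $M$, indexed by $s\in\R/T_0\Z$, with lengths $l(s)=f_\delta(s)/\delta$.

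\begin{prop}\label{prop:close}
For large $k$, the loop attached to a critical point of $l$ is a periodic geodesic.
\end{prop}

{\it Proof.--} Let $(q(t,s),p(t,s))$, $0\leq t\leq l(s)$, be the Hamiltonian trajectory of the loop of index
$s$. In $\R\times B$, it goes from a point $m(s)\in\{s\}\times B$ to $m(s)+(T_0,0)$. The covectors at its two
ends agree on $D$, because $\theta$ goes from $0$ to $2\pi k$. So
\[ p(l(s),s)-p(0,s)=\mu(s)\,\alpha \]
for some real number $\mu(s)$, and the trajectory is periodic in $T^\star M$ if $\mu(s)=0$.

Since $p\cdot\dot q=2H=1$, Hamilton's equations give
\[ \partial_t(p\cdot\partial_sq)=\partial_s(p\cdot\dot q)-\partial_s\big(H(q,p)\big)=0 . \]
Now $\partial_sq=m'$ at $t=0$, and $\partial_sq=m'-l'\dot q$ at $t=l(s)$. Equating the values of
$p\cdot\partial_sq$ at the two ends, we get the first variation formula
\[ l'(s)=\mu(s)\,\alpha(m'(s)). \]
By Proposition \ref{prop:loops}, $\alpha(m'(s))$ tends uniformly to $\alpha(R)=1$. Hence, for large $k$,
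$l'(s)=0$ implies $\mu(s)=0$. \hfill$\square$

\medskip
We define $\gamma_k$ by choosing a point of the circle $\R/T_0\Z$ where $l$ is maximal, so that
$l_k=\max l$. The corresponding solution $x(\theta)=(s(\theta),w(\theta),\ell(\theta))$ of (\ref{equ:slow})
exists for all $\theta$, and
\begin{equation}\label{equ:per}
x(\theta+2\pi k)=x(\theta)+(T_0,\,0,\,\delta l_k).
\end{equation}
Moreover, uniformly for $0\leq\theta\leq2\pi k$,
\begin{equation}\label{equ:shadow}
s(\theta)=s(0)+\frac{T_0\,\theta}{2\pi k}+O(\delta),\qquad w(\theta)=w_*+O(\delta).
\end{equation}
For $\theta\in2\pi\Z$, this follows from $w(0)=w_*+O(\delta)$, Lemma \ref{lemm:euler} with $N=1$, and
(\ref{equ:flow}). It extends to all $\theta$ because $x$ varies by $O(\delta)$ during a turn. By
(\ref{equ:shadow}), the Hausdorff distance from $\gamma_k$ to $\Gamma$, for any fixed Riemannian metric, is
$O(k^{-1/2})$.

\section{The lengths $l_k$}\label{sec:length}

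\begin{prop}\label{prop:const}
The functions $b_i$ are constant, and $b_i=0$ for odd $i$.
\end{prop}

{\it Proof.--} Let us restart $\gamma_k$ at $\theta=2\pi j$, for $0\leq j\leq k$, and put $s_j=s(2\pi j)$. By
(\ref{equ:shadow}), $w(2\pi j)$ lies in $W$. By (\ref{equ:per}), we have $E_\delta=0$ and
$L_\delta=\delta l_k$ at the point $(s_j,w(2\pi j))$. The uniqueness in Proposition \ref{prop:loops} gives
$w(2\pi j)=w_\delta(s_j)$, and so
\begin{equation}\label{equ:key}
f_\delta(s_j)=\delta l_k\qquad(0\leq j\leq k).
\end{equation}
Assume that $b_0,\dots,b_{n-1}$ are constant. Then (\ref{equ:key}) gives, uniformly in $j$,
\[ b_n(s_j)=\delta^{-n}\Big(\delta l_k-\sum_{i<n}b_i\delta^i\Big)+O(\delta), \]
and the first term on the right does not depend on $j$. By (\ref{equ:shadow}), every point of $\R/T_0\Z$ is
within $O(\delta)$ of some $s_j$. So the smooth function $b_n$ satisfies $\max b_n-\min b_n=O(\delta)$. As
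$b_n$ does not depend on $k$, it is constant. By induction, all the $b_i$ are constant.

Changing $\theta$ into $\theta+\pi$ changes the signs of $v$ and $c$ and preserves $Q$. Therefore
$\theta\mapsto x(\theta+\pi)$ solves (\ref{equ:slow}) with $-\delta$ in place of $\delta$. The argument
leading to (\ref{equ:key}) then gives $f_{-\delta}(s(\pi))=\delta l_k$. So $\sum b_i\delta^i$ and
$\sum b_i(-\delta)^i$ are both expansions of $\delta l_k$, and the odd coefficients vanish. \hfill$\square$

\medskip
Dividing (\ref{equ:key}) by $\delta=k^{-1/2}$, we obtain the expansion of $l_k$, with $a_j=b_{2j}$. Theorem
\ref{theo:main} is proved.

\appendix
\section{Iterating a map close to the identity}\label{app:euler}

Let $U\subset\R^n$ be open, let $V(x,\delta)\in\R^n$ be smooth near $U\times\{0\}$, and let
$P_\delta(x)=x+\delta^2V(x,\delta)$. Let $K\subset U$ be a compact set on which the flow $\Phi_\tau$ of
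$V(\cdot,0)$ is defined for $0\leq\tau\leq1$.

\begin{lemm}\label{lemm:euler}
For $\delta=\pm k^{-1/2}$ and $k$ large, the iterates $P_\delta^j$, $0\leq j\leq k$, are defined on $K$. There
are smooth functions $u_i(\tau,x)$, with $u_0(\tau,x)=\Phi_\tau(x)$, such that for every $N\geq1$
\[ P_\delta^j(x)=\sum_{i<N}\delta^i\,u_i(j/k,x)+O(\delta^N), \]
uniformly for $x\in K$ and $0\leq j\leq k$. Moreover, $DP_\delta^k=D\Phi_1+O(\delta)$ uniformly on $K$.
\end{lemm}

{\it Proof.--} Assume first that $V$ is smooth and compactly supported in $\R^n\times\R$. Put
$u(\tau)=\sum_{i<N}\delta^iu_i(\tau,x)$, and expand
\[ \delta^{-2}\big(u(\tau+\delta^2)-u(\tau)\big)-V(u(\tau),\delta) \]
in powers of $\delta$ by Taylor's formula. The constant term $\partial_\tau u_0-V(u_0,0)$ is zero. For
$1\leq i<N$, the coefficient of $\delta^i$ has the form
\[ \partial_\tau u_i-\partial_xV(u_0,0)\,u_i-G_i, \]
where $G_i$ is a smooth function of $u_0,\dots,u_{i-1}$ and of their $\tau$-derivatives, independent of $N$.
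We cancel these coefficients one after the other, by solving linear differential equations with
$u_i(0,x)=0$. Since $\delta^2=1/k$, we then have $u(0)=x$ and
\[ u(\tau+1/k)=P_\delta(u(\tau))+O(\delta^N/k) \]
uniformly on $[0,1]\times K$. The errors $e_j=|P_\delta^j(x)-u(j/k)|$ thus satisfy $e_0=0$ and, for some
constant $C$,
\[ e_{j+1}\leq(1+C/k)\,e_j+C|\delta|^N/k . \]
Hence $e_j\leq\big((1+C/k)^j-1\big)|\delta|^N\leq \exp(C)\,|\delta|^N$ for $j\leq k$.

In general, we multiply $V$ by a cut-off function equal to $1$ near the compact set
$\Phi_{[0,1]}(K)\times\{0\}$. The case $N=1$ shows that, for large $k$, the iterates stay in the region where
$V$ has not been changed.

For the last assertion, we apply the case $N=1$ to the tangent map
\[ (x,\xi)\mapsto(x,\xi)+\delta^2\big(V(x,\delta),\,\partial_xV(x,\delta)\xi\big) \]
on $K\times\{|\xi|\leq1\}$. The corresponding flow is $(\Phi_\tau(x),D\Phi_\tau(x)\xi)$. \hfill$\square$

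\end{document}
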